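# Sharp minimax rates for differentially private two-sample and independence testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the minimax $L_2$ separation for $(\varepsilon,\delta)$-differentially private two-sample and independence testing over Sobolev balls on $\mathbb R^d$. The result holds for every smoothness and is uniform in the sample sizes, both privacy parameters and both error probabilities. It settles the cases left open by Kim and Schrab, where the true rate is polynomially smaller than their upper bound. The same proof extends Kim's recent $L_1$ theorem to approximate privacy and vanishing errors. We also find the exact cost of adaptation and the sharp rate in kernel metrics.

## 1. Problem and results

### 1.1 Setting

A test is a map $\phi$ from datasets to rejection probabilities. It is *$(\varepsilon,\delta)$-private*, for $\varepsilon>0$ and $0\le\delta<1$, if
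$$\phi(x)\le e^\varepsilon\phi(x')+\delta,\qquad 1-\phi(x)\le e^\varepsilon(1-\phi(x'))+\delta$$
whenever $x$ and $x'$ differ in one record. We test $P=Q$ in two problems.

* **Two-sample.** We observe independent i.i.d. samples $Y_1,\dots,Y_n\sim P$ and $Z_1,\dots,Z_m\sim Q$, with $n\le m$.
* **Independence.** We observe $n$ i.i.d. pairs with law $P$, and $Q$ is the product of the two marginals of $P$. Here $d$ denotes the total dimension.

The level must be at most $\alpha$ under every null distribution. Fix $s,R,M>0$. Under the alternative, $P,Q$ have densities $p,q\le M$, and $f=p-q$ satisfies one of the following.

* **(S)** The domain is $\mathbb R^d$, $\;|f|_s^2:=(2\pi)^{-d}\int|w|^{2s}|\hat f(w)|^2dw\le R^2$, and $\|f\|_2\ge\rho$.
* **(H)** The domain is $[0,1]^d$, $M>1$, the $s$-Hölder norm of $f$ is at most $R$, and $\|f\|_1\ge\rho$.

The Hölder norm bounds the derivatives of order at most $\lceil s\rceil-1$, and the $(s+1-\lceil s\rceil)$-Hölder constants of those of top order. We write $\|\cdot\|$ for the $L_2$ norm in (S) and the $L_1$ norm in (H).

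A private level-$\alpha$ test *succeeds at $\rho$* if its type II error is at most $\beta$ on every such alternative. This holds vacuously if there are none. The minimax separation $\rho^*$ is the infimum of the $\rho$ at which some test succeeds. Throughout, $\alpha,\beta>0$ and $\alpha+\beta\le1-\eta$ for a fixed $\eta>0$.

### 1.2 Best previous results

Put $\xi=\varepsilon+\log\frac1{1-\delta}$. In setting (S), with $\alpha,\beta$ fixed, Kim and Schrab [KS, Theorems 9 and 16] prove for both problems that
$$\rho^*\lesssim\max\Big\{n^{-\frac{2s}{4s+d}},\ (n^{3/2}\xi)^{-\frac{s}{2s+d}},\ (n\xi)^{-\frac{2s}{2s+d}}\Big\}.\tag{1}$$
The three terms define their low-, mid- and high-privacy regimes. The first is the optimal non-private rate. They show that the third is optimal for two-sample testing when $s\ge d/2$ [KS, Theorem 10].

They leave open the mid-privacy regime, the high-privacy regime for $s<d/2$, private $L_2$ lower bounds for independence, and adaptation to $s$.

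Kim [K] treats two-sample $L_1$ testing of Hölder densities. For $\delta=0$, fixed $\alpha,\beta$ and $n\varepsilon\ge1$, he proves
$$\rho^*\asymp\max\Big\{n^{-\frac{2s}{4s+d}},\ (n^2\varepsilon)^{-\frac s{2s+d}},\ (n^{3/2}\varepsilon)^{-\frac{2s}{4s+d}},\ (n\varepsilon)^{-1}\Big\}.\tag{2}$$
He also shows that adaptation costs an iterated logarithm in the first term only. This builds on discrete results [ASZ, Z]. It does not settle (S), where the domain is unbounded and $f$ may be a spike whose $L_1$ norm is far below its $L_2$ norm.

Sharp dependence on the error probability is known for non-private discrete testing [DGKPP]. Private testing in Gaussian white noise is studied in [CCV].

### 1.3 New results

Define
$$\gamma=\min(\alpha,\beta),\qquad L=\log\frac1\gamma,\qquad \kappa=\frac{\delta}{e^\varepsilon-1},\qquad D=\frac1\varepsilon\log\frac{1+\kappa}{\gamma+\kappa}.$$
Then $D=L/\varepsilon$ if $\delta=0$. In general $D\le\min(L/\varepsilon,1/\delta)$, where the second bound follows from Bernoulli's inequality $1+1/\kappa\le e^{\varepsilon/\delta}$.

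Let $\theta=\max\{\frac12,\frac{2s}{2s+d}\}$ in (S) and $\theta=1$ in (H). Set
$$r_s(L,D)=1\wedge\max\left\{\Big(\frac{\sqrt L}{n}\Big)^{\frac{2s}{4s+d}},\ \Big(\frac Ln\Big)^{\frac12},\ \Big(\frac D{n^2}\Big)^{\frac s{2s+d}},\ \Big(\frac D{n^{3/2}}\Big)^{\frac{2s}{4s+d}},\ \Big(\frac Dn\Big)^{\theta}\right\}.$$

**Theorem 1.** In both settings and both problems, for all $s>0$ and all $n,m,\varepsilon,\delta,\alpha,\beta$ as above,
$$c\,r_s(L,D)\le\rho^*\le C\,r_s(L,D).$$
The positive constants depend only on $d,s,R,M,\eta$.

**The case of fixed errors in (S).** The fourth term of $r_s$ is redundant in (S), as checked at the end of this section. For fixed $\alpha,\beta$ we have $D\asymp1/(\varepsilon+\varepsilon\kappa)\asymp1/(\varepsilon+\delta)$. We may therefore replace $D$ by $1/\xi$: the two are comparable if $\delta\le1/2$, and otherwise the first term dominates. For $\xi\ge1/n$ this gives
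$$\boxed{\ \rho^*\asymp\max\Big\{n^{-\frac{2s}{4s+d}},\ (n^2\xi)^{-\frac s{2s+d}},\ (n\xi)^{-\max\{\frac12,\frac{2s}{2s+d}\}}\Big\}.\ }$$

| Smoothness | Non-private rate holds iff | Rate for smaller $\xi$ |
|---|---|---|
| $s\ge d/2$ | $\xi\gtrsim n^{-2s/(4s+d)}$ | $(n\xi)^{-2s/(2s+d)}$ |
| $d/4\le s<d/2$ | $\xi\gtrsim n^{-d/(4s+d)}$ | $(n\xi)^{-1/2}$ |
| $s<d/4$ | $\xi\gtrsim n^{-4s/(4s+d)}$ | $(n^2\xi)^{-s/(2s+d)}$ down to $\xi=n^{2s/d-1}$, then $(n\xi)^{-1/2}$ |

Thus (1) is polynomially suboptimal throughout the interior of the mid-privacy regime, for every $s$ and $d$. The same holds in the high-privacy regime when $s<d/2$. For example, if $s=1$, $d=4$ and $\xi=n^{-1/2}$, then (1) gives $n^{-1/6}$, while $\rho^*\asymp n^{-1/4}$.

In (H), Theorem 1 recovers (2). It adds the sharp dependence on $\alpha,\beta,\delta$ and covers independence testing. Our lower bound uses a uniform $q$ and holds for every $R>0$, so it also applies when $p$ and $q$ are themselves required to be Hölder, as in [K].

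**Theorem 2 (adaptation).** Let $\ell=\log\log(n+16)$. In both settings and both problems:

1. One test, depending only on $n,\alpha,\varepsilon,\delta$, succeeds at $C_{d,s,R,M}\,r_s(L+\ell,D)$ for all $s,R,M,\beta$. For fixed $d$ it uses $O(\alpha^{-1}n\log^4(2n))$ operations.
2. Given $0<s_0<s_1$, there is $c=c(d,s_0,s_1,R,M,\eta)>0$ such that no test succeeds at $c\,r_s(L+\ell,D)$ for all $s\in[s_0,s_1]$.

Finally, consider measurable positive definite kernels $k$ with separable reproducing kernel Hilbert space and $k(x,x)\le1$. Write $\mathrm{MMD}_k(P,Q)=\|\int k(x,\cdot)\,d(P-Q)(x)\|_{\mathcal H_k}$. For independence, $k$ is a product of two such kernels, and this quantity is the HSIC.

**Theorem 3 (kernel metrics).** For any finite family of kernels $(k_j)_{j\in J}$, there is a private level-$\alpha$ test with power at least $1-\beta$ whenever
$$\max_{j\in J}\mathrm{MMD}_{k_j}(P,Q)\ge C\Big(\sqrt{\frac{L+\log|J|}{n}}+\frac Dn\Big),$$
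where $C$ is universal. For a single nonconstant kernel (with both factors nonconstant, for independence), the minimax separation in $\mathrm{MMD}_k$ is
$$\asymp\ 1\wedge\big(\sqrt{L/n}+D/n\big),$$
with constants depending only on $k$ and $\eta$.

For one kernel, [KS, Theorem 7] gives $\sqrt{L/n}+L/(n\xi)$ when $m\asymp n$. Theorem 3 removes the condition on $m$, is sharp without assuming $\alpha\asymp\beta$, and leaves the privacy term unchanged when kernels are aggregated.

It also shows that the lower bound $1\wedge\log(1/\beta)/(n\xi)$ in [KS, Theorem 8] cannot hold uniformly in $\delta$ and $\beta$. For $\varepsilon=\delta=n^{-3/4}$ and $\alpha=\beta=1/n$, that bound has order $n^{-1/4}\log n$, whereas $n^{-1/4}$ is attainable. The proof there derives a constraint containing $\min\{\log\frac1{4\beta},1\}$ and then drops the minimum. The statement is correct for $\delta=0$, and for fixed $\beta$.

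### 1.4 Approach

The upper bound uses a histogram statistic whose loss is quadratic up to a threshold $\tau$ and linear beyond it. Its sensitivity is of order $\tau$, and a suitable $\tau$ handles both spikes and diffuse alternatives. The main estimate is Lemma 5.

Several ingredients come from earlier work:

* Huber-type statistics were used for non-private uniformity testing in [GP].
* Computing an expectation gap by characteristic functions is from [CS].
* The truncated Laplace noise is from [GDGK].
* Section 2 develops the private resampling of [KS] and the multiscale calibration idea of [K].
* The lower bounds use Ingster's perturbations, the coupling method of [ASZ], and a transport inequality, as does [K].

It is convenient to invert the rate. Put
$$I(\rho)=\min\{n^2\rho^{4+d/s},\ n\rho^2\},\qquad \Gamma(\rho)=\min\{n^2\rho^{2+d/s},\ n^{3/2}\rho^{2+d/(2s)},\ n\rho^{1/\theta}\}.$$
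Then $r_s(L,D)=1\wedge\inf\{\rho:I(\rho)\ge L,\ \Gamma(\rho)\ge D\}$. All exponents of $\rho$ are at least one, so constant factors in these conditions change the rate only by constant factors.

The middle entry of $\Gamma$ is the geometric mean of $n^2\rho^{2+d/s}$ and $n\rho^2$. It also equals $n\rho^{1+d/(2s)}\sqrt{n\rho^2}$. Since $L\ge\log2$, these identities show that it is redundant in (S), for $s\le d/2$ and $s\ge d/2$ respectively.

## 2. Private aggregation of resampling tests

Define a distribution function $F$ by
$$F(t)=\max\{0,(\tfrac12+\kappa)e^{\varepsilon t}-\kappa\}\quad(t\le0),\qquad F(t)=1-F(-t)\quad(t\ge0).$$
Let $z_u=\varepsilon^{-1}\log\frac{1+2\kappa}{u+2\kappa}$ for $0<u<1$. Then $F(-z_u)=u/2$ and $z_\alpha,z_\beta\le D$.

**Lemma 4.** Let $J$ be finite and $B=\lceil2|J|/\alpha\rceil$. Let $T_{j,b}$, for $j\in J$ and $0\le b\le B$, be functions of the data and of independent auxiliary randomness. Assume:

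* for each value of that randomness, changing one record changes $T_{j,b}$ by at most $\Delta_j>0$;
* under the null, $(T_{j,b})_{b=0}^B$ is exchangeable for each $j$.

Set
$$G=\max_{j\in J}\frac{T_{j,0}-\max_{1\le b\le B}T_{j,b}}{2\Delta_j},$$
and reject with probability $F(G-z_\alpha)$. This test is $(\varepsilon,\delta)$-private, even given the auxiliary randomness. It has level $\alpha$, and its type II error is at most $\beta/2+\mathbb P(G<2D)$.

*Proof.* Changing one record changes $G$ by at most $1$. The function $F$ is absolutely continuous and satisfies $0\le F'\le\varepsilon(\min\{F,1-F\}+\kappa)$ almost everywhere. Hence $\log(F+\kappa)$ and $\log(1-F+\kappa)$ are $\varepsilon$-Lipschitz. Privacy follows because $(e^\varepsilon-1)\kappa=\delta$.

Under the null, $\mathbb P(G>0)\le|J|/(B+1)\le\alpha/2$. If $G\le0$, the rejection probability is at most $F(-z_\alpha)=\alpha/2$. If $G\ge2D$, it is at least $F(z_\beta)=1-\beta/2$. ∎

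**Resampling.** In the two-sample problem, draw independent uniform signs $\sigma_i^b$ for $i\ge1$ and $0\le b\le B$. For $i\le n$, put $W_i=Y_i$ if $\sigma_i^0=1$, and $W_i=Z_i$ otherwise.

Changing one record changes at most one $W_i$. Under the null, $(W_i)$ is independent of all the signs. Applying one function to $(W,\sigma^b)$ for $b=0,\dots,B$ therefore gives exchangeable values.

**Independence reduces to two samples.** Let $n'=\lfloor n/3\rfloor$. The first $n'$ records are a sample from $P$. For $i\le n'$, join the first component of record $n'+i$ to the second component of record $2n'+i$. This gives an independent sample from $Q$, and each original record affects at most one new record. For $n<3$, the separations in our upper bounds are at least of constant order, so the bounds hold trivially. It thus suffices to prove the upper bounds for two samples.

## 3. Upper bounds

### 3.1 The statistic

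For $\tau\ge1$ let
$$H_\tau(x)=\tau|x|-\tau^2(1-e^{-|x|/\tau}).$$
This function is even, with $H_\tau(0)=H_\tau'(0)=0$ and $H_\tau''(x)=e^{-|x|/\tau}$. Hence
$$|H_\tau'(x)|\le\min(|x|,\tau),\qquad 0\le H_\tau(x)\le\min(x^2/2,\tau|x|).\tag{3}$$
Integrating the Cauchy characteristic function twice gives
$$H_\tau(x)=\int_{\mathbb R}\frac{1-\cos tx}{t^2}\,\frac{\tau\,dt}{\pi(1+\tau^2t^2)}.\tag{4}$$

Call $h$ *dyadic* if $h=2^{-j}$ for an integer $j\ge0$. Let $v$ range over the cells of the grid of side $h$ in $\mathbb R^d$. Draw $N\sim\mathrm{Poisson}(n/2)$ independently and define
$$T_{(h,\tau),b}=\sum_vH_\tau\Big(\sum_{i\le N\wedge n:\ W_i\in v}\sigma_i^b\Big).$$
Lemma 4 applies to any finite set $J$ of pairs $(h,\tau)$, with $\Delta_{(h,\tau)}=2\tau$.

For the power analysis, extend the samples to infinite sequences and replace $N\wedge n$ by $N$. We call this the *Poisson model*. It changes the statistics only on an event of probability
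$$\mathbb P(N>n)\le2^{-n}\,\mathbb E2^N\le e^{-n/6}.\tag{5}$$
Put
$$\nu=n/4,\qquad\lambda_v=\nu(P(v)+Q(v)),\qquad\mu_v=\nu(P(v)-Q(v)).$$

**Lemma 5.** Suppose $\lambda_v\le\lambda\le\tau^2$ for all $v$. Put $\Lambda=\max(\tau,\lambda)$ and
$$g=\sum_vg_v,\qquad g_v=\min(\mu_v^2,\tau|\mu_v|).$$
There is a universal $c>0$ such that, in the Poisson model, for every $b\ge1$,
$$\mathbb P\Big(T_{(h,\tau),0}-T_{(h,\tau),b}\le\frac g{40}\Big)\le\exp\Big(-\frac{c\,g^2}{n\lambda+\Lambda g}\Big).$$

*Proof.* Write $H=H_\tau$. Let $N_v\sim\mathrm{Poisson}(\lambda_v)$ be the number of points in $v$. Let $S_v$ and $S_v'$ be the sums of their signs $\sigma^0$ and $\sigma^b$.

The variable $S_v$ is a difference of independent Poisson variables with means $(\lambda_v\pm\mu_v)/2$. The same holds for $S'_v$, with both means equal to $\lambda_v/2$. By Poisson splitting, the variables $U_v=H(S_v)-H(S_v')$ are independent across cells.

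*Step 1: the mean.* We have $\mathbb E\cos(tS_v)=e^{-\lambda_v(1-\cos t)}\cos(\mu_v\sin t)$. So (4) gives
$$\mathbb EU_v=\int e^{-\lambda_v(1-\cos t)}\,\frac{1-\cos(\mu_v\sin t)}{t^2}\,\frac{\tau\,dt}{\pi(1+\tau^2t^2)}.$$
The integrand is nonnegative. Restrict it to $|t|\le t_0:=1/\max(\tau,|\mu_v|)$.

For $|y|\le1$ we have $1-\cos y\ge\frac{11}{24}y^2$ and $|\sin y|\ge\frac56|y|$. On the restricted range, the three factors are therefore at least $e^{-1/2}$, $0.3\mu_v^2$ and $\tau/(2\pi)$. Hence
$$\mathbb EU_v\ge\frac{0.3e^{-1/2}}{\pi}\,\mu_v^2\tau t_0\ge\frac{g_v}{20}.\tag{6}$$

*Step 2: the Laplace transform.* We claim that for $0\le t\le1/(16\Lambda)$,
$$\log\mathbb Ee^{-tU_v}\le-t\,\mathbb EU_v+Ct^2(\lambda_v^2+\Lambda g_v).\tag{7}$$
We use the following consequence of Taylor's formula, where $V_-=\max(-V,0)$:
$$\log\mathbb Ee^{-tV}\le-t\,\mathbb EV+\tfrac12t^2\,\mathbb E[V^2e^{tV_-}].\tag{8}$$

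Suppose first that $\lambda_v\le1$. Since $H$ is even, $U_v=0$ unless $N_v\ge2$. By (3), $|U_v|\le\min(N_v^2,\tau N_v)$. Thus
$$\mathbb E[U_v^2e^{t|U_v|}]\le\sum_{k\ge2}k^4e^k\frac{\lambda_v^k}{k!}\le C\lambda_v^2,$$
and (8) gives (7).

Now suppose that $\lambda_v>1$. Put $X=S_v-\mu_v$ and define $V$ by
$$U_v=H(\mu_v)+H'(\mu_v)X+V.$$
Since $0\le H''\le1$, we have $-H(S_v')\le V\le X^2/2$. For $\tilde X\in\{X,S_v'\}$, the Poisson moment generating function gives
$$\log\mathbb Ee^{y\tilde X}\le\lambda_vy^2\qquad(|y|\le1).\tag{9}$$
Therefore
$$\mathbb P(|\tilde X|\ge x)\le2\exp\big(-\min\{x^2/(4\lambda_v),\,x/2\}\big).$$
As $\lambda_v>1$, this yields $\mathbb E\tilde X^8\le C\lambda_v^4$. With (3), we get $\mathbb EV^4\le C\lambda_v^4$.

Also by (3), $H(x)\le2\Lambda\min\{x^2/(4\lambda_v),|x|/2\}$. Hence $\mathbb P(H(S_v')\ge2\Lambda u)\le2e^{-u}$, and integrating gives $\mathbb Ee^{H(S_v')/(4\Lambda)}\le3$. By Cauchy–Schwarz, $\mathbb E[V^2e^{2tV_-}]\le C\lambda_v^2$. So (8) gives
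$$\log\mathbb Ee^{-2tV}\le-2t\,\mathbb EV+Ct^2\lambda_v^2.$$
Next, $|2tH'(\mu_v)|\le1$ and $H'(\mu_v)^2\le g_v$. So (9) gives
$$\log\mathbb Ee^{-2tH'(\mu_v)X}\le4t^2\Lambda g_v.$$
Combining the last two bounds by Cauchy–Schwarz proves (7), because $\mathbb EU_v=H(\mu_v)+\mathbb EV$.

*Step 3: summation.* We have $\sum_v\lambda_v^2\le n\lambda$. Sum (7) over cells and use (6). Only finitely many cells are occupied, so Fatou's lemma justifies the infinite sum. Markov's inequality then gives
$$\mathbb P\Big(\sum_vU_v\le g/40\Big)\le\exp\{-tg/40+Ct^2(n\lambda+\Lambda g)\}.$$
Take $t=c'g/(n\lambda+\Lambda g)$ with a small universal $c'\le1/16$. ∎

### 3.2 Binning preserves the separation

Let $\Pi_h$ denote averaging over the cells of side $h$. It is a contraction on $L_1$ and an orthogonal projection on $L_2$. The next lemma is of a standard type; compare [APS].

**Lemma 6.** There is $c_1=c_1(d,s,R)>0$ such that every alternative at separation $\rho$ satisfies $\|\Pi_hf\|\ge\rho/2$ for all dyadic $h\le c_1\rho^{1/s}$.

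*Proof.* In (S), let $f_0$ be the part of $f$ with frequencies $|w|\le\Omega:=(4R/\rho)^{1/s}$. Then $\|f-f_0\|_2\le\rho/4$ and $\|\nabla f_0\|_2\le\Omega\|f\|_2$. The Poincaré inequality on each cell gives
$$\|f-\Pi_hf\|_2\le\rho/4+(h/\pi)\,\Omega\|f\|_2.$$
This is at most $\|f\|_2/2$ when $h\Omega\le\pi/4$.

In (H), we have $\rho\le2$. Taylor's theorem gives a dyadic $h_0\asymp\rho^{1/s}$ and a function $f_0$, polynomial of degree less than $s$ on each cell of side $h_0$, with $\|f-f_0\|_1\le\rho/8$. Equivalence of norms on polynomials and scaling give
$$\|f_0-\Pi_hf_0\|_1\le C(h/h_0)\|f_0\|_1$$
for dyadic $h\le h_0$. If also $Ch/h_0\le1/4$, then $\|\Pi_hf\|_1\ge\frac34\cdot\frac78\rho-\frac18\rho\ge\rho/2$. ∎

### 3.3 Choosing the threshold

Let $\mathcal G=\{(2^{-j},2^i):i,j\in\mathbb Z,\ 0\le i,j\le2\log_2n\}$.

**Proposition 7.** There is $K=K(d,s,R,M)$ with the following property. Suppose that alternatives at separation $\rho$ exist, that $u\ge1$, and that
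$$I(\rho)\ge Ku,\qquad\Gamma(\rho)\ge KD.$$
Then there is a pair $(h,\tau)\in\mathcal G$, depending only on the setting and on $n,\rho,d,s,R,M$, such that the test of Lemma 4 succeeds at $\rho$ whenever $(h,\tau)\in J$ and $\log(4B/\beta)\le u$.

*Proof.* Implied constants in this proof do not depend on $K$. Since $\|f\|_1\le2$ and $\|f\|_2^2\le2M$, we have $\rho\lesssim1$.

Take the largest dyadic $h$ allowed by Lemma 6, so that $h\asymp\rho^{1/s}$. Put
$$\lambda=2\nu Mh^d,\qquad A_2=\frac{\nu h^{d/2}\rho}4,\qquad A_1=\begin{cases}\max(A_2,\ A_2^2/\lambda)&\text{in (S)},\\ \nu\rho/4&\text{in (H)}.\end{cases}$$
Then $|\mu_v|\le\lambda_v\le\lambda$. We claim that, for every $\tau$,
$$g\ge\min(A_2^2,\ \tau A_1).\tag{10}$$

In (S), Lemma 6 gives $\|\mu\|_2=\nu h^{d/2}\|\Pi_hf\|_2\ge A_2$. Also
$$g\ge\|\mu\|_2^2\min(1,\tau/\|\mu\|_\infty),\qquad\|\mu\|_\infty\le\min(\|\mu\|_2,\lambda).$$
Together these give (10).

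In (H), Lemma 6 gives $\|\mu\|_1\ge\nu\rho/2$. If the cells with $|\mu_v|\le\tau$ carry at least half of $\|\mu\|_1$, then Cauchy–Schwarz over the $h^{-d}$ cells gives $g\ge A_2^2$. Otherwise $g\ge\tau A_1$. This proves (10).

Let $\tau$ be the least power of two that is at least $\max(1,\sqrt\lambda,A_2^2/A_1)$. Then Lemma 5 applies, and $g\ge A_2^2$. Substitution gives
$$A_2^2\asymp n^2\rho^{2+d/s},\qquad\frac{A_2^2}{\sqrt\lambda}\asymp n^{3/2}\rho^{2+d/(2s)},\qquad A_1\asymp n\rho^{1/\theta},$$
$$\frac{A_2^2}{\lambda}\asymp n\rho^2,\qquad\frac{A_2^4}{n\lambda}\asymp n^2\rho^{4+d/s}.$$
The first line shows that $A_2^2/\tau\gtrsim\Gamma(\rho)$. Moreover $\Gamma(\rho)\gtrsim I(\rho)$, by $\rho\lesssim1$, $\theta\ge1/2$ and the geometric-mean identity of Section 1.4. Hence
$$\frac{g^2}{n\lambda+\Lambda g}\ge\frac12\min\Big\{\frac{A_2^4}{n\lambda},\frac{A_2^2}\lambda,\frac{A_2^2}\tau\Big\}\gtrsim I(\rho)\ge Ku.$$

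For large $K$, the probability in Lemma 5 is thus at most $e^{-u}\le\beta/(4B)$. Since $n\gtrsim I(\rho)\ge Ku$, the probability in (5) is at most $\beta/4$. By a union bound over $b$, with probability at least $1-\beta/2$,
$$G\ge\frac{A_2^2}{160\tau}\ge2D.$$
The last inequality holds for large $K$ because $\Gamma(\rho)\ge KD$. Lemma 4 now bounds the type II error by $\beta$.

Finally, $n^2h^d\gtrsim I(\rho)\ge K$, $\tau\lesssim n$ and $n\gtrsim K$. For large $K$ these give $h\ge n^{-2}$ and $\tau\le n^2$, so $(h,\tau)\in\mathcal G$. ∎

**Upper bound in Theorem 1.** Take $J=\{(h,\tau)\}$. Then $\log(4B/\beta)\lesssim L$, so Proposition 7 applies once $I(\rho)\ge CL$ and $\Gamma(\rho)\ge CD$. No alternatives exist above a constant separation, which accounts for the truncation of $r_s$ at $1$.

**Proof of Theorem 2(1).** Take $J=\mathcal G$. Then $\log(4B/\beta)\lesssim L+\ell$, and the test does not depend on $s,R,M,\beta$. It computes $|J|(B+1)=O(\alpha^{-1}\log^4(2n))$ statistics. Each takes $O(n)$ operations once the points have been sorted into cells at each scale. ∎

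## 4. Lower bounds

### 4.1 Two necessary conditions

For laws $\mathbb P_0,\mathbb P_1$ on datasets, let $\mathsf K$ be the larger of the two Kullback–Leibler divergences between them. Let $\mathsf W$ be the infimum, over couplings, of the expected Hamming distance.

**Lemma 8.** If a private test satisfies $\mathbb E_0\phi\le\alpha$ and $\mathbb E_1\phi\ge1-\beta$, then
$$\mathsf K\ge\eta^3L/2,\qquad\mathsf W\ge\eta^2D/4.$$

*Proof.* By exchanging the two laws and replacing $\phi$ with $1-\phi$ if necessary, we may assume $\gamma=\alpha$.

By data processing, $\mathsf K$ is at least $\mathrm{KL}(\mathrm{Ber}(\mathbb E_1\phi)\,\|\,\mathrm{Ber}(\mathbb E_0\phi))$. This is at least $2\eta^2$ by Pinsker's inequality. It is also at least $(1-\beta)L-\log2\ge\eta L-\log2$. Use the first bound if $\eta L\le2\log2$, and the second otherwise.

Privacy gives $\phi(x')+\kappa\le e^\varepsilon(\phi(x)+\kappa)$ for neighbours. Let $t=\eta/2$. If $x,x'$ are at Hamming distance at most $tD$, iterating gives
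$$\phi(x')\le e^{\varepsilon tD}(\phi(x)+\kappa)-\kappa.$$
The right side is always nonnegative. Take expectations under a coupling, and bound the probability of a larger distance by Markov's inequality:
$$1-\beta\le\frac{\mathsf W}{tD}+(1+\kappa)^t(\alpha+\kappa)^{1-t}-\kappa\le\frac{\mathsf W}{tD}+t+\alpha.$$
The last step is the weighted AM–GM inequality. Hence $\mathsf W\ge\eta^2D/4$. ∎

### 4.2 Perturbations

In (S), a dilation reduces to $M=2$ while changing $R$ and $\rho$ by constant factors. So assume $M>1$. Let $q$ be the uniform density on $[0,1]^d$, and let $\mathbb P_0=q^{\otimes n}$. In the two-sample problem, the second sample has law $q^{\otimes m}$ under both hypotheses and adds nothing to our bounds on $\mathsf K$ and $\mathsf W$.

Fix an integer $\bar s>s$. By [Da], there is a compactly supported orthonormal wavelet $\psi_0\in C^{\bar s}(\mathbb R)$ with integral zero. After an integer translation, its support lies in $[0,2^{j_0}]$ for some integer $j_0\ge0$. Let $\psi(x)$ be the multiple of $\prod_i\psi_0(2^{j_0}x_i)$ with $\|\psi\|_\infty=1$.

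For a dyadic cell $v=h(l+[0,1)^d)$, put $\psi_v(x)=\psi(x/h-l)$. These functions vanish outside their cells and integrate to zero in each coordinate. They are pairwise orthogonal, also across scales.

Given a set $\mathcal V$ of cells of side $h$ in $[0,1]^d$ and signs $\zeta_v$, define
$$f_\zeta=a\sum_{v\in\mathcal V}\zeta_v\psi_v,\qquad0<a\le a_0:=\min(\tfrac12,M-1).$$
Then $q+f_\zeta$ is a density bounded by $M$. In the independence problem, the product of its two marginals is $q$. So the same construction serves both problems. We have
$$\|f_\zeta\|_r=a(|\mathcal V|h^d)^{1/r}\|\psi\|_r,\qquad|f_\zeta|_s\le Ch^{-s}\|f_\zeta\|_2,\qquad\|f_\zeta\|_{\text{Hölder}}\le Cah^{-s}.\tag{11}$$

For the Sobolev bound, disjoint supports give $|f_\zeta|_{\bar s}=Ch^{-\bar s}\|f_\zeta\|_2$, and Hölder's inequality gives $|f|_s\le|f|_{\bar s}^{s/\bar s}\|f\|_2^{1-s/\bar s}$. For the last bound, derivatives of order $i\le\bar s$ are at most $Cah^{-i}$, and one interpolates between consecutive orders. The constants are uniform in $s<\bar s$.

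**Lemma 9.** Let $\mathcal V$ contain all $h^{-d}$ cells, and let $\mathbb P_1$ be the average of $(q+f_\zeta)^{\otimes n}$ over uniform signs. Then
$$\mathsf K\le n^2a^4h^d,\qquad\mathsf W\le\min\{n^2a^2h^d,\ n^{3/2}a^2h^{d/2}\}.$$

*Proof.* Generate each record by drawing a uniform cell $v$, then a coin $\omega\in\{\pm1\}$, then a point from the density $h^{-d}(1+\omega\psi_v)$ on $v$. Fair coins give $q$. Coins with mean $a\zeta_v$ give $q+f_\zeta$.

Condition on the cells of all records, which have the same law under both hypotheses. The coin vectors of different cells are then independent. In a cell with $k$ records, call their null and alternative laws $\pi_0$ and $\pi_1$. These agree if $k\le1$. For $k\ge2$, the bound $\mathrm{KL}\le\log(1+\chi^2)$ gives
$$\mathrm{KL}(\pi_1\|\pi_0)\le\log\frac{(1+a^2)^k+(1-a^2)^k}2\le\log\cosh(ka^2)\le k(k-1)a^4.$$

For the reverse divergence, let $\Sigma_i$ be the sum of the first $i$ coins. Under $\pi_1$, the next coin has conditional mean $a\tanh(a'\Sigma_i)$, where $a'=\operatorname{artanh}a\le1.1a$. The divergence of a fair coin from one of mean $y$ is $-\frac12\log(1-y^2)\le y^2$ for $|y|\le1/2$. The chain rule gives
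$$\mathrm{KL}(\pi_0\|\pi_1)\le\sum_{i<k}a^2a'^2\,\mathbb E_{\pi_0}\Sigma_i^2\le k(k-1)a^4.$$
The cell counts satisfy $\mathbb E\sum_vk_v(k_v-1)\le n^2h^d$. Data processing now gives the bound on $\mathsf K$.

For $k\ge2$, Pinsker's inequality gives $\mathrm{TV}(\pi_0,\pi_1)\le(k-1)a^2$. Use the same cells in both datasets, couple the coin vectors maximally in each cell, and use the same points where the coins agree. The expected Hamming distance is at most $a^2\,\mathbb E\sum_vk_v(k_v-1)\le n^2a^2h^d$.

Finally, Marton's inequality [M; BLM, Chapter 8] states that $\mathsf W\le\sqrt{n\,\mathrm{KL}(\mathbb P_1\|\mathbb P_0)/2}$ whenever $\mathbb P_0$ is a product of $n$ laws. This gives the other bound on $\mathsf W$. ∎

### 4.3 Lower bound in Theorem 1

Suppose a test succeeds at $\rho\le1/K_1$, where $K_1$ is a large constant. We apply Lemma 8 to three constructions. Each has $\|f_\zeta\|=\rho$. For large $K_1$, each has $a\le a_0$ and meets the smoothness constraint by (11).

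**Many bumps.** Take the smallest dyadic $h$ with $h^s\ge K_1\rho$, all cells, and $a=\rho/\|\psi\|$. Then $h\asymp\rho^{1/s}$, and Lemmas 8 and 9 give
$$n^2\rho^{4+d/s}\gtrsim L,\qquad n^2\rho^{2+d/s}\gtrsim D,\qquad n^{3/2}\rho^{2+d/(2s)}\gtrsim D.$$

**One wide bump.** Take $h=1$, a fixed sign, and $a=\rho/\|\psi\|$. Both densities are at least $1/2$ on the cube, so $\mathsf K\le2na^2$. Coupling record by record gives $\mathsf W\le na$. Hence
$$n\rho^2\gtrsim L,\qquad n\rho\gtrsim D.$$

**One narrow bump, in (S) only.** Take the smallest dyadic $h$ with $\min(h^s,h^{d/2})\ge K_1\rho$. Use one cell, a fixed sign, and $a=\rho/(h^{d/2}\|\psi\|_2)$. Coupling record by record gives
$$D\lesssim\mathsf W\le nah^d\asymp n\rho\max(\rho^{d/(2s)},\rho)=n\rho^{1/\theta}.$$

In both settings we have shown $I(\rho)\gtrsim L$ and $\Gamma(\rho)\gtrsim D$. Hence $\rho^*\gtrsim r_s(L,D)$. The constants are uniform for $s$ in compact subsets of $(0,\infty)$. This completes the proof of Theorem 1. ∎

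### 4.4 Proof of Theorem 2(2)

We combine Theorem 1 with the mixture over scales of Spokoiny [Sp] and Ingster [In].

Put $t_s=(\sqrt\ell/n)^{2s/(4s+d)}$. Uniformly over $s\in[s_0,s_1]$ we have $\sqrt{\ell/n}\lesssim t_s$, and therefore
$$r_s(L+\ell,D)\lesssim\max\{r_s(L,D),\ t_s\}.$$
Suppose that a test succeeds at $c\,r_s(L+\ell,D)$ for all these $s$. If $n$ is below a fixed constant, or if $t_s\le r_s(L,D)$ for some $s$, this contradicts Theorem 1 for small $c$. Otherwise $n$ is large and the test succeeds at $c't_s$ for every $s\in[s_0,s_1]$, where $c'=O(c)$.

Let $\mathcal S$ be the set of $s\in[s_0,s_1]$ for which $h_s=(\sqrt\ell/n)^{2/(4s+d)}$ is dyadic. Then $|\mathcal S|\gtrsim\log n$. Fix $\bar s>s_1$. For $s\in\mathcal S$, take the mixture of Lemma 9 with $h=h_s$ and $a=c't_s/\|\psi\|$. For small $c'$, its components are alternatives at separation $c't_s$ by (11), and $n^2a^4h^d\le\ell$.

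Let $\mathcal L_s$ be the likelihood ratio of this mixture with respect to $\mathbb P_0$. Orthogonality across scales gives $\mathbb E_0\mathcal L_s\mathcal L_{s'}=1$ for $s\ne s'$. With independent sign vectors $\zeta,\zeta'$,
$$\mathbb E_0\mathcal L_s^2=\mathbb E(1+\langle f_\zeta,f_{\zeta'}\rangle)^n\le\big(\cosh(na^2h^d)\big)^{h^{-d}}\le e^{\ell/2}.$$
The uniform mixture over $\mathcal S$ therefore has $\chi^2$-divergence from $\mathbb P_0$ at most $e^{\ell/2}/|\mathcal S|=O((\log n)^{-1/2})$. For large $n$, its total variation distance from $\mathbb P_0$ is less than $\eta$. This contradicts $1-\beta-\alpha\ge\eta$. ∎

## 5. Proof of Theorem 3

**Upper bound.** Use the resampling of Section 2, and apply Lemma 4 to
$$T_{j,b}=\Big\|\sum_{i=1}^n\sigma_i^b\,k_j(W_i,\cdot)\Big\|_{\mathcal H_{k_j}},\qquad\Delta_j=2.$$
The summands are i.i.d. and have norm at most $1$. Their mean has norm $\mathrm{MMD}_{k_j}(P,Q)/2$ if $b=0$, and is zero if $b\ge1$.

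The centred sum has expected norm at most $\sqrt n$. By the bounded differences inequality, its norm exceeds $\sqrt n(1+\sqrt{2u})$ with probability at most $e^{-u}$.

Take $u=\log(2(B+1)/\beta)\lesssim L+\log|J|$, and fix the $j$ with the largest MMD. With probability at least $1-\beta/2$,
$$4G\ge\frac n2\,\mathrm{MMD}_{k_j}(P,Q)-2\sqrt n\,(1+\sqrt{2u}).$$
Under the stated separation, the right side is at least $8D$, so Lemma 4 gives power at least $1-\beta$. The truncation at $1$ follows from $\mathrm{MMD}_k\le2$.

**Lower bound.** Let $0<a\le1/2$. For two samples, choose two points with distinct feature vectors. Compare the uniform law on them with the law giving them masses $(1\pm a)/2$.

For independence, choose two such points in each factor. Compare the uniform law on the four pairs with the law giving mass $(1+a)/4$ to each diagonal pair and $(1-a)/4$ to each other pair.

In both cases the MMD is a fixed positive multiple of $a$, while $\mathsf K\le2na^2$ and $\mathsf W\le na$. By Lemma 8, a successful test requires $a\gtrsim\sqrt{L/n}+D/n$. ∎

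## References

* **[APS]** E. Arias-Castro, B. Pelletier, V. Saligrama. Remember the curse of dimensionality: the case of goodness-of-fit testing in arbitrary dimension. *J. Nonparametr. Stat.*, 2018.
* **[ASZ]** J. Acharya, Z. Sun, H. Zhang. Differentially private testing of identity and closeness of discrete distributions. arXiv:1707.05128.
* **[BLM]** S. Boucheron, G. Lugosi, P. Massart. *Concentration Inequalities*. Oxford University Press, 2013.
* **[CCV]** T. T. Cai, A. Chakraborty, L. Vuursteen. Federated nonparametric hypothesis testing with differential privacy constraints: optimal rates and adaptive tests. arXiv:2406.06749.
* **[CS]** C. Canonne, Y. Sun. Optimal closeness testing of discrete distributions made (complex) simple. Preprint, 2022.
* **[Da]** I. Daubechies. Orthonormal bases of compactly supported wavelets. *Comm. Pure Appl. Math.*, 1988.
* **[DGKPP]** I. Diakonikolas, T. Gouleakis, D. Kane, J. Peebles, E. Price. Optimal testing of discrete distributions with high probability. arXiv:2009.06540.
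* **[GDGK]** Q. Geng, W. Ding, R. Guo, S. Kumar. Privacy and utility tradeoff in approximate differential privacy. arXiv:1810.00877.
* **[GP]** S. Gupta, E. Price. Sharp constants in uniformity testing via the Huber statistic. arXiv:2206.10722.
* **[In]** Yu. Ingster. Adaptive chi-square tests. *J. Math. Sci.*, 2000.
* **[K]** I. Kim. Sharp minimax rates for smooth two-sample testing under central differential privacy. arXiv:2607.23974.
* **[KS]** I. Kim, A. Schrab. Differentially private permutation tests. arXiv:2310.19043. Theorem numbers refer to the revised version containing the high-privacy $L_2$ lower bound.
* **[M]** K. Marton. A simple proof of the blowing-up lemma. *IEEE Trans. Inform. Theory*, 1986.
* **[Sp]** V. Spokoiny. Adaptive hypothesis testing using wavelets. *Ann. Statist.*, 1996.
* **[Z]** H. Zhang. Statistical inference in the differential privacy model. arXiv:2108.05000.
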